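\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prune}{\textsc{Prune}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Multi-Agent Contracts with Optimally Few Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting, Ezra, Feldman, and Kesselheim showed that the optimal contract for a team of $n$ agents with an XOS reward function can be approximated within a constant factor, using value queries and $O(\log n)$ demand queries. We determine how many demand queries are needed, and what each of them buys.

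Our first main result is that with polynomially many value queries and $k$ demand queries, the best deterministic approximation ratio is
\[
\Theta\Big((n/\log n)^{\frac23\cdot 2^{-k}}\Big)
\]
for every $k$, with constants that do not depend on $k$. Hence $\log_2\log_2 n\pm O(1)$ demand queries are necessary and sufficient for a constant ratio, and this many give a $(3+\eps)$-approximation.

Our second main result concerns randomized algorithms. For $k\ge1$ they achieve a ratio of $O(1+2^{-k}\log n)$ in expectation, and this is optimal up to a factor of $(\log n)^{o(1)}$. In particular, a constant ratio still requires $(1-o(1))\log_2\log_2 n$ demand queries. We also show that a constant ratio for submodular rewards takes $\Theta(n)$ value queries, and that one demand query gives the optimal $O(\sqrt n)$ ratio for subadditive rewards.
\end{abstract}

\section{Introduction}

A principal who hires a team often sees whether the project succeeded, but not who worked on it. She must then choose a group of agents and promise each of them enough, upon success, to make effort worthwhile. D\"utting, Ezra, Feldman, and Kesselheim~\cite{DEFK}, building on \cite{BFNW}, studied the resulting optimization problem. Their main theorem gives constant-factor approximations for submodular rewards with value queries, and for XOS rewards with value and demand queries.

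The two kinds of query are very different resources. A value query evaluates one team. A demand query optimizes exactly over all $2^n$ teams, and it cannot be dispensed with for XOS rewards~\cite{EFS}. It is therefore natural to count demand queries separately. The algorithm of \cite{DEFK} makes $\Theta(\log n)$ of them. In this paper we find the optimal number, and the whole trade-off below it.

\paragraph{Model -- Key ingredients.}
There is a set $A$ of $n$ agents, and agent $i$ has cost $c_i\ge0$ for working. A monotone function $f$ gives the principal's expected reward when the set $S$ works. Writing $f_i(S)=f(S)-f(S\setminus\{i\})$, her utility from the cheapest contract that makes $S$ an equilibrium is
\[
g(S)=\Big(1-\sum_{i\in S}\frac{c_i}{f_i(S)}\Big)f(S).
\]
The goal is to approximate $\OPT=\max_S g(S)$. Logarithms are to base $2$.

\subsection{Our Contribution}

Our first main result is the exact trade-off for deterministic algorithms. Each additional demand query takes the square root of the optimal ratio.

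\begin{mainresult}[Theorems~\ref{thm:alg} and~\ref{thm:det}]
For XOS rewards and every $k\ge0$, the best ratio of a deterministic algorithm with polynomially many value queries and $k$ demand queries is $\Theta\big((n/\log n)^{\frac23 2^{-k}}\big)$, with constants independent of $k$. A $(3+\eps)$-approximation can be computed in polynomial time with $\log\log n+\log(1/\eps)+O(1)$ demand queries, and every constant ratio requires $\log\log n-O(1)$ of them.
\end{mainresult}

The trade-off also covers larger budgets of value queries. With $2^{\Theta(q)}$ of them, where $\log n\le q\le n$, one replaces $n/\log n$ by $n/q$. So even $2^{n^{0.99}}$ value queries save only $O(1)$ demand queries.

Randomization changes the trade-off drastically for small $k$. With one demand query, the ratio drops from $(n/\log n)^{1/3}$ to $O(\log n)$ in expectation. Our second main result shows that it hardly helps in reaching a constant ratio.

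\begin{mainresult}[Theorems~\ref{thm:alg} and~\ref{thm:rand}]
For XOS rewards and every $k\ge1$, a polynomial-time randomized algorithm with $k$ demand queries achieves ratio $O(1+2^{-k}\log n)$ in expectation. No algorithm with $k$ demand queries and $2^{n^{0.1}}$ value queries beats $2^{-k}(\log n)^{1-o(1)}$. A constant ratio, in expectation or with constant probability, requires $(1-o(1))\log\log n$ demand queries.
\end{mainresult}

The same tools settle the corresponding questions for the two neighboring classes; see Table~\ref{tab}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Rewards & Previous algorithm & This paper & Necessary\\
\hline
Submodular & ratio $6.128+\eps$ \cite{FSS}, & ratio $4+\eps$, & $\Omega(n)$ value queries\\
(value only) & $\mathrm{poly}(n)$ value queries & $O(n)$ value queries & for any finite ratio\\
\hline
XOS & ratio $258+\eps$ \cite{DEFK}, & ratio $3+\eps$, & $\log\log n-O(1)$\\
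 & $O(\log n)$ demand queries & $\log\log n+O(1)$ of them & for ratio $O(1)$\\
\hline
Subadditive & ratio $O(\sqrt n)$ \cite{EFMS}, & ratio $O(\sqrt n)$, & one demand query\\
 & $O(\sqrt n)$ demand queries & one demand query & for ratio $O(\sqrt n)$\\
\hline
\end{tabular}
\caption{Deterministic polynomial-time algorithms, for fixed $\eps>0$.}\label{tab}
\end{table}

Two things are not settled here. We do not claim that the constants $3$ and $4$ are optimal, and we do not know whether the $o(1)$ terms in Main Result~2 can be removed.

\subsection{Our Techniques}

\paragraph{The algorithm.}
We turn the square-root prices of \cite{DEFK} into a comparison. Given a guess $y$, one demand query either yields a set of utility at least $y$ or proves that $\OPT\le3y$. Value queries locate $\OPT$ within a factor of $O((n/\log n)^{2/3})$, and bisection on a logarithmic scale does the rest.

\paragraph{Lower bound for deterministic algorithms.}
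The difficulty is to show that nothing beats bisection. A demand query has $n$ arbitrary prices, so it can try many guesses at once on different groups of agents, and its answer carries $n$ bits. Our adversary looks only at the median price. If it is high, the adversary hides the optimal team among the expensive agents. If it is low, the adversary plants a \emph{decoy} among the cheap ones. This is a large team whose reward is high enough to win the query, but whose marginals are too small for a good contract.

\paragraph{Lower bound for randomized algorithms.}
Here the decoys must be fixed in advance, and non-uniform prices could be tuned to single out the most informative one. We give each decoy a random size and a random value per agent. For a fixed price vector, a decoy is then almost always either invisible or strong enough to mask everything after it. A demand query thus acts as one comparison. There is room for this randomness among a constant number of decoys, and we apply the construction recursively.

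\subsection{Related Work}

\paragraph{Multi-agent contracts.}
The weights $\sqrt{c_i}$, the prices proportional to them, the Cauchy--Schwarz bound on the optimum, and the separate treatment of one expensive agent all come from \cite{DEFK}. For submodular rewards, Feldman, Schlesinger, and Shani~\cite{FSS} improved the ratios of \cite{DEFK} to $3.287$ with demand queries and $6.128$ without, and \cite{DFGK} gives a constant-competitive online policy. For XOS rewards, Ezra, Feldman, and Schlesinger~\cite{EFS} proved an $\Omega(n^{1/6})$ lower bound in the case $k=0$. For us that case is only the starting point of the search. For subadditive rewards, Ezra, Feldman, Molina, and Schlesinger~\cite{EFMS} matched the $\Omega(\sqrt n)$ lower bound of \cite{DEFK}. We are not aware of an earlier trade-off between the ratio and the number of demand queries for this problem.

\paragraph{Optimization with oracles.}
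Hiding a random additive function below a symmetric one is a standard way to defeat value queries~\cite{MSV,EFS}. Exponential lower bounds for demand queries on XOS functions appear in \cite{BDO}. We also use three familiar algorithmic devices: enumeration over logarithmically many blocks (cf.~\cite{HKMT,FKKY}), bisection by geometric means~\cite{Hassin}, and a linear-time estimate followed by threshold greedy~\cite{Kuhnle,LFKK}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the algorithms for XOS rewards, and Section~\ref{sec:lower} proves the lower bounds. Submodular and subadditive rewards are treated in Appendices~\ref{app:submod} and~\ref{app:subadd}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The contract design problem.}
The reward function $f:2^A\to\mathbb R_{\ge0}$ is monotone and has $f(\emptyset)=0$. By \cite[Proposition~2.1]{DEFK}, the cheapest contract for $S$ offers each $i\in S$ the share $c_i/f_i(S)$ of the reward, which gives the formula for $g$. The share is $0$ if $c_i=0$. If some $i\in S$ has $c_i>0=f_i(S)$, then $g(S)=-\infty$. A set $S$ is a $\rho$-approximation if $\rho\, g(S)\ge\OPT$.

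Dividing $f$ and all costs by a positive number divides $g$ by that number. We therefore rescale freely and do not insist that $f\le1$. The \emph{weight} of agent $i$ is $w_i=\sqrt{c_i}$. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$. Running times count arithmetic operations, including square roots, and oracle calls.

\paragraph{Classes of reward functions.}
Let $f(i\mid S)=f(S\cup\{i\})-f(S)$. The function $f$ is \emph{submodular} if $f(i\mid S)$ is non-increasing in $S$. It is \emph{XOS} if it is a maximum of non-negative additive functions, and \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ always holds. Each class is contained in the next.

If $f$ is subadditive, then $f_i(S)\le f(\{i\})$. It follows that $\OPT>0$ only if some singleton has positive utility. Our algorithms check this first and return $\emptyset$ otherwise, so we assume $\OPT>0$.

\paragraph{Primitives for accessing $f$.}
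A \emph{value query} returns $f(S)$. A \emph{demand query} takes prices $p\in\mathbb R^n_{\ge0}$ and returns a set that maximizes the \emph{surplus} $f(S)-p(S)$. An algorithm must work however the oracle breaks ties. A price above $f(A)$ excludes an agent from the answer.

\paragraph{Auxiliary lemma.}
We use one property of XOS functions.

\begin{lemma}[{\cite{FKL}, \cite[Lemma~2.2]{DEFK}}]\label{lem:marg}
If $f$ is XOS and $T\subseteq S$, then $\sum_{i\in T}f_i(S)\le f(T)$.
\end{lemma}

\section{Algorithms for XOS Rewards}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Let $f$ be XOS.
\begin{enumerate}
\item For integers $k\ge0$ and $1\le q\le n$, a deterministic algorithm with $k$ demand queries and running time $(2^q+k)\cdot\mathrm{poly}(n)$ achieves the ratio $3R^{2^{-k}}$, where $R=38(n/q)^{2/3}$.
\item For $k\ge1$ and $\rho\ge6$, a polynomial-time randomized algorithm with at most $k$ demand queries returns a set of non-negative utility that is a $\rho$-approximation with probability $\Omega(\min\{1,\,2^k\log\rho/\log n\})$.
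\end{enumerate}
\end{theorem}

Take $q=\lceil\log n\rceil$ and $k=\lceil\log\log R+\log(3/\eps)\rceil$ in part~1. For $\eps\le1$ the ratio is then at most $3\cdot2^{\eps/3}\le3+\eps$. Taking $\rho=6$ in part~2 gives the ratio $O(1+2^{-k}\log n)$ in expectation.

\subsection{Decomposing the Benchmark}

Given $y>0$, call agent $i$ \emph{light} if $c_i\le y$. The first lemma sharpens Lemmas~3.2 and~3.3 of \cite{DEFK}.

\begin{lemma}\label{lem:bench}
Let $f$ be subadditive and let $g(\{i\})\le y$ for all $i$. Then every light agent has $f(\{i\})\le2y$. Moreover, there is a set $T$ of light agents with $c(T)\le2y$ and $\OPT\le y+f(T)$. If $f$ is XOS, then also
\begin{equation}\label{eq:bench}
\OPT\le\max\{f(T),\ y+f(T)/2\}-w(T)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis gives $f(\{i\})\le c_i+y$ for every $i$, which proves the first claim. Let $S^\star$ be optimal, let $\alpha_i=c_i/f_i(S^\star)$, and let $T$ be the set of light agents in $S^\star$. Since $\OPT>0$, we have $\alpha(S^\star)<1$. Hence $c(T)=\sum_{i\in T}\alpha_if_i(S^\star)\le2y$.

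An agent $h\in S^\star\setminus T$ has $\alpha_h\ge c_h/(c_h+y)>1/2$, so there is at most one such agent. If there is none, then $\OPT=f(T)-\alpha(T)f(T)$. If there is one, then
\[
\OPT\le f(\{h\})(1-\alpha_h)+f(T)\big(1-\alpha_h-\alpha(T)\big)\le y+f(T)/2-\alpha(T)f(T).
\]
In both cases $\OPT\le y+f(T)$. For XOS $f$, Cauchy--Schwarz and Lemma~\ref{lem:marg} give $w(T)^2\le\alpha(T)\sum_{i\in T}f_i(S^\star)\le\alpha(T)f(T)$, and \eqref{eq:bench} follows.
\end{proof}

Maximizing the right-hand side of \eqref{eq:bench} over $w(T)$ shows that, for $y=1$ and $a\ge1$,
\begin{equation}\label{eq:cert}
f(T)\le a+\sqrt8\,w(T)\quad\Longrightarrow\quad \OPT\le\max\{a+2,\ (a+3)/2\}=a+2 .
\end{equation}

\subsection{Relaxing the Problem}

A set of high reward and low weight always contains a set of high utility. Define $\Prune(S)$ as follows, with $\mu=\sqrt{f(S)}$. If $w(S)\ge\mu$, return $\emptyset$. Otherwise start from $U=S$, delete agents with $f_i(U)<\mu w_i$ one at a time until none remains, and return $U$.

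\begin{lemma}\label{lem:prune}
For every monotone $f$, every $S$, and every $F\in[0,f(S)]$,
\[
g(\Prune(S))\ge F-w(S)\sqrt F .
\]
\end{lemma}

\begin{proof}
Let $x=w(S)$. If $x\ge\mu$, the right-hand side is at most $0=g(\emptyset)$. Otherwise let $x'=w(U)$ for the final set $U$. The deletions lose at most $\mu(x-x')$ in reward, and the shares in $U$ sum to at most $x'/\mu<1$. Thus
\[
g(U)\ge\mu(\mu-x+x')\Big(1-\frac{x'}{\mu}\Big)=\mu(\mu-x)+x'(x-x')\ge\mu(\mu-x).
\]
Finally, $\mu(\mu-x)\ge\sqrt F(\sqrt F-x)$, because $\sqrt F\le\mu$ and $x<\mu$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $x=w(S)$. Then $g(\Prune(S))\ge1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $1/\sqrt2\le x\le1+1/\sqrt2$ and $f(S)\ge\sqrt8\,x$;
\item[(b)] $x\le1/\sqrt2$ and $f(S)\ge\min\{2,\ 1+\sqrt8\,x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prune} with $F$ equal to the stated lower bound on $f(S)$. In (a), write $F=2z^2$, so that $1\le z\le\sqrt{1+\sqrt2}<1.6$. Then $F-x\sqrt F=2z^2-z^3=1+(z-1)(1+z-z^2)\ge1$. In (b), $F-x\sqrt F\ge F-\sqrt2\,x\ge1$.
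\end{proof}

\subsection{Testing a Guess with One Demand Query}

\begin{lemma}\label{lem:test}
For XOS $f$ there is a polynomial-time procedure $\Test(y)$, making at most one demand query, that either \emph{succeeds} and returns a set of utility at least $y$, or \emph{fails}, in which case $\OPT\le3y$.
\end{lemma}

\begin{proof}
Rescale so that $y=1$. If a singleton has utility at least $1$, return it. Otherwise ask for a demand set $D$ at prices $\sqrt8\,w_i$ for the light agents, excluding all other agents. If its surplus is at most $1$, then the set $T$ of Lemma~\ref{lem:bench} has $f(T)\le1+\sqrt8\,w(T)$. By \eqref{eq:cert} we have $\OPT\le3$, and the test fails.

Suppose now that $f(D)>1+\sqrt8\,w(D)$. While $w(D)>1+1/\sqrt2$, delete from $D$ an agent with $w_i>0$ and $f_i(D)/w_i\le f(D)/w(D)$. Such an agent exists by Lemma~\ref{lem:marg}, and deleting it does not decrease $f(D)/w(D)$. Light agents have weight at most $1$. So if anything is deleted, the final set satisfies case (a) of Lemma~\ref{lem:window}. If nothing is deleted, it satisfies (a) or (b). Return $\Prune(D)$.
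\end{proof}

\subsection{An Initial Range via Value Queries}

\begin{lemma}\label{lem:init}
For XOS $f$, a $112(n/q)^{2/3}$-approximation can be computed in time $2^q\cdot\mathrm{poly}(n)$ using only value queries.
\end{lemma}

\begin{proof}
Let $m=\lceil(n/q)^{1/3}\rceil$. Sort the agents by weight and cut the order into \emph{blocks} of $m$ consecutive agents. Then form \emph{groups} of $q$ consecutive blocks. The last block and the last group may be smaller. There are $\lceil n/(mq)\rceil\le m^2$ groups. Call a union of blocks from a single group a \emph{bundle}. Return the best set among all singletons and all sets $\Prune(S)$ with $S$ a bundle.

Rescale so that the output has utility $1$, and take $T$ from Lemma~\ref{lem:bench} with $y=1$. Since $6-2\sqrt6>1$, Lemma~\ref{lem:prune} shows that every bundle of weight at most $2$ has reward at most $6$.

Let $T_1$ consist of the agents of $T$ whose block contains an agent of weight above $1/m$. At most $2m^2$ agents of $T$ have such a weight themselves, because $c(T)\le2$. The other agents of $T_1$ all lie in one block. So $f(T_1)\le2(2m^2+m)\le6m^2$.

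Next consider the blocks that meet $T\setminus T_1$. Each has weight at most $1$. Their smallest weights sum to at most $w(T)$. By the sorted order, the differences between their largest and smallest weights sum to at most $1/m$. So their total weight is at most $m\,w(T)+1$. Within each group, pack these blocks greedily into bundles of weight at most $2$, all but one of which have weight at least $1$. This uses at most $m\,w(T)+1+m^2$ bundles in total. By subadditivity,
\[
f(T)\le6m^2+6\big(m\,w(T)+1+m^2\big)\le18m^2+6m\,w(T).
\]
Now \eqref{eq:bench} gives $\OPT\le1+f(T)-w(T)^2\le1+27m^2\le112(n/q)^{2/3}$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $S_0$ be the set from Lemma~\ref{lem:init}, and put $\ell=g(S_0)$ and $u=R\ell$. We hold a set of utility at least $\ell$, and $\OPT\le3u$.

For part~1, repeat the following $k$ times. Run $\Test(y)$ with $y=\sqrt{\ell u}$. On success, keep the returned set and set $\ell=y$. On failure, set $u=y$. Both facts above remain true, and $u/\ell$ is replaced by its square root. The final ratio is at most $3u/\ell=3R^{2^{-k}}$.

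For part~2, use $q=1$. Let $y_j=\ell(\rho/3)^j$ for $1\le j\le J=\lceil\log R/\log(\rho/3)\rceil$. Partition these indices into $\lceil J/(2^k-1)\rceil$ intervals of at most $2^k-1$ indices each, and choose one interval uniformly. Run binary search on it with at most $k$ tests, moving up after a success and down after a failure. Return the best set seen, including $S_0$.

If $\OPT\le3y_1$, then $S_0$ is a $\rho$-approximation. Otherwise let $j^\star$ be the largest index with $3y_{j^\star}<\OPT$. We have $j^\star<J$, and every test at an index $j\le j^\star$ succeeds. If the chosen interval contains $j^\star$, the search therefore succeeds at some index $j\ge j^\star$. The resulting utility is at least $y_{j^\star}\ge\OPT/\rho$. This happens with probability $1/\lceil J/(2^k-1)\rceil$, which is as claimed.
\end{proof}

\section{Inapproximability Results}\label{sec:lower}

All instances in this section have $c_i=1$ for every agent. The bounds count queries only, and hold for algorithms with unlimited computation.

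\subsection{Building Blocks}

The \emph{clause} with support $T$, density $d$, and cap $v$ is the function
\[
\cl{T,d,v}(S)=\min\{d\,|S\cap T|,\ v\}.
\]
All densities and finite caps below are powers of two with $v\ge d\ge4$. A clause is then XOS, and hence so is a maximum of clauses. The surplus of a clause at prices $p$ is $\max_S\{\cl{T,d,v}(S)-p(S)\}$. The largest surplus of a maximum of clauses is the largest surplus of one of its clauses.

\begin{lemma}\label{lem:clause}
Let $f$ be a maximum of clauses, one of which is $\cl{T,d,v}$.
\begin{enumerate}
\item[(a)] If this clause attains $f(S)$, then $g(S)\le\min\{v,d^2\}$.
\item[(b)] If $|T|\ge d/4$ and $v\ge d^2/4$, then $\OPT\ge d^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $f_i(S)\le d$ for all $i\in S$. So $g(S)>0$ requires $|S|<d$, and then $g(S)\le f(S)\le\min\{v,d^2\}$. For (b), apply Lemma~\ref{lem:prune} to $d/4$ agents of $T$, with $F=d^2/4$.
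\end{proof}

We hide clauses beneath a pair of \emph{public clauses} $\cl{N,d,v}$ and $\cl{N,\bar d,d^2}$, where $d\le\bar d$. By Lemma~\ref{lem:clause}(a), neither yields utility above $d^2$.

\begin{lemma}\label{lem:hide}
Let $s=d^2/\bar d$ and $d'\le\bar d$. Consider a clause with support in $X\subseteq N$, density at most $d'$, and cap at most $v$.
\begin{enumerate}
\item[(a)] If $|S\cap X|\le\max\{s,\ (d/d')|S\cap N|\}$, then its value at $S$ is at most that of a public clause.
\item[(b)] If at most $s$ agents of $X$ have price below $d'$, then its surplus is at most that of the second public clause.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|S\cap X|\le s$, the clause has value at most $\bar d\,|S\cap X|\le\min\{\bar d\,|S\cap N|,d^2\}$. In the other case of (a), it has value at most $\min\{d\,|S\cap N|,v\}$. In (b), its surplus is attained by a set of agents of $X$ priced below $d'$, and the first case applies to that set.
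\end{proof}

We use the following Chernoff bounds, which hold for sampling without replacement~\cite{Hoeffding}. Let $X$ be a uniformly random subset of $P$ of size $\pi|P|$, let $S$ be fixed, and let $\mu=\pi|S\cap P|$. Then for every $s>0$,
\begin{equation}\label{eq:chernoff}
\Pr\big[|S\cap X|>\max\{2\mu,s\}\big]\le e^{-s/6},\qquad \Pr\big[|S\cap X|<\mu/2\big]\le e^{-\mu/8}.
\end{equation}

\subsection{Inapproximability Result for Deterministic Algorithms}

\begin{theorem}\label{thm:det}
Let $k\ge0$ and $1\le q\le n$ be integers. Every deterministic algorithm with at most $k$ demand queries and $2^q$ value queries has ratio at least $2^{-17}(n/q)^{\frac23 2^{-k}}$ for XOS rewards.
\end{theorem}

\begin{proof}
Let $s$ be the power of two with $12q\le s<24q$. If $n<2s$, the claimed bound is below $1$. Otherwise let $r$ be the largest power of two with $2sr^3\le n$, so that $r^2\ge(n/q)^{2/3}/64$. We may assume $2^{-k}\log r\ge5$, since otherwise the bound is again below $1$. We may also assume that no query is repeated, and we count the output as one more value query.

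Put $\ell_0=sr$ and $u_0=sr^2$, so that $\ell_0^2/u_0=s$. The adversary starts with the maximum of the public clauses $\cl{A,\ell_0,\infty}$ and $\cl{A,u_0,\ell_0^2}$. It adds clauses over time, and answers every query according to the current function.

\smallskip\noindent\emph{Planting a clause.}
Let $\ell_0\le d\le u_0$, let $v\ge d$, and let $P'$ be a set of at least $2v/\ell_0$ agents. We claim that some $T\subseteq P'$ of size $v/d$ has the property that adding $\cl{T,d,v}$ changes no earlier answer to a value query. Choose $T$ uniformly. Its sampling rate satisfies $2\pi\le\ell_0/d$. By \eqref{eq:chernoff} and Lemma~\ref{lem:hide}(a), the claim fails with probability at most $(2^q+1)e^{-2q}<1$.

\smallskip\noindent\emph{Answering demand queries.}
The adversary keeps a pool $P$ and powers of two $\ell<u$. Initially these are $A$, $\ell_0$, and $u_0$. It maintains three invariants:
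\begin{enumerate}
\item[(i)] $|P|\ge2u^2/\ell_0$;
\item[(ii)] every clause so far has density at most $\ell$ or cap at most $\ell^2$;
\item[(iii)] adding a clause with support in $P$, density at most $u$, and cap at most $u^2$ does not increase the largest surplus of any earlier demand query.
\end{enumerate}
They hold initially, since $2u_0^2/\ell_0=2sr^3\le n$. On a demand query $p$, let $\Delta=\log(u/\ell)$ and $m=\ell\,2^{\lfloor\Delta/2\rfloor}$, so that $\ell\le m\le u/2$. Before answering, the adversary makes one of two updates.

\smallskip\noindent\textbf{Case 1: at least half of $P$ has price at least $m$.}
Replace $P$ by these agents and $u$ by $m$. Invariant (i) persists because $m\le u/2$. A clause allowed by the new (iii) has zero surplus at $p$.

\smallskip\noindent\textbf{Case 2: more than half of $P$ has price below $m$.}
Among these agents, plant a decoy of density $2m$ and cap $u^2/2$. This is possible by (i), and it preserves the earlier demand answers by (iii). The decoy has surplus at least $u^2/4$ at $p$. Replace $\ell$ by $2m$ and $u$ by $u/2$. A clause allowed by the new (iii) has cap at most a quarter of the old $u^2$, so it cannot beat the decoy at $p$.

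\smallskip
In both cases the invariants persist, and the new gap satisfies $\Delta'\ge\Delta/2-2$. After $t\le k$ demand queries we thus have $\Delta\ge2^{-t}\log r-4\ge1$, so $\ell<u$ throughout.

Once the algorithm outputs $S$, the adversary plants in $P$ a clause of density $u$ and cap $u^2/4$. The final function is consistent with all answers, and $f(S)$ is attained by an older clause. By (ii) and Lemma~\ref{lem:clause}, $g(S)\le\ell^2$ and $\OPT\ge u^2/8$. The ratio is at least
\[
2^{2\Delta-3}\ge2^{-11}(r^2)^{2^{-k}}\ge2^{-17}(n/q)^{\frac23 2^{-k}}.\qedhere
\]
\end{proof}

\subsection{Inapproximability Result for Randomized Algorithms}

\begin{theorem}\label{thm:rand}
For every $\eps\in(0,1)$ there is a constant $C$ such that the following holds for all $n\ge2$, $k\ge0$, and $\rho\ge2$. For every randomized algorithm with at most $k$ demand queries and $2^{n^{0.1}}$ value queries, there is an XOS instance on which it finds a $\rho$-approximation with probability at most
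\[
C\cdot2^k\Big(\frac{\log\rho}{\log n}\Big)^{1-\eps}.
\]
\end{theorem}

The expected utility on that instance is at most $\OPT$ times the sum of $1/\rho$ and this probability. Taking $\rho=\log n$ gives the bound $2^{-k}(\log n)^{1-o(1)}$ of Main Result~2. Taking $\rho$ constant gives its last assertion.

\subsubsection{Distribution over Reward Functions}

Fix an integer $b\ge2$ with $b+2\le2^{\eps b}$, and set
\[
B=2^b,\qquad G=2B^2(B+1)^b .
\]
Let $R_0$ be the least power of two that is at least $4\rho$, and let $R_h=(2^{G+1}R_{h-1})^B$. Let $H$ be the largest index with $R_H\le n^{1/(40(G+1))}$. If there is no such index, or if $n$ is below a constant depending on $\eps$, the theorem holds for large $C$. We exclude these cases.

We define distributions $\mathcal D_h(N,d)$, each of which produces an ordered list of clauses and a \emph{target} $\tau$. For $h=0$, the list is $\cl{N,d,d^2}$ and $\tau=d$. For $h\ge1$, put
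\[
Z=2^GR_{h-1},\qquad \bar d=dZ^B,\qquad s=d^2/\bar d,\qquad v_i=4^{B+1-i}\,\bar d^{\,2},
\]
\[
d(i,z)=dZ^{i-1}2^z,\qquad \pi_z=(4R_h^3)^{z-G-1}\qquad(1\le i\le B+1,\ 0\le z\le G).
\]
Draw $j\in\{1,\dots,B\}$ and $z_1,\dots,z_B\in\{1,\dots,G\}$ uniformly. Then draw uniform subsets $T_1,\dots,T_B,N'$ of $N$ with $|T_i|=\pi_{z_i}|N|$ and $|N'|=\pi_0|N|$. All draws are independent, apart from the dependence of $|T_i|$ on $z_i$. The list consists of, in this order:
\begin{itemize}
\item the public clauses $\cl{N,d,v_1}$ and $\cl{N,\bar d,d^2}$;
\item the \emph{decoys} $\cl{T_i,d(i,z_i),v_i}$ for $i=1,\dots,j$;
\item the \emph{child}, a list drawn from $\mathcal D_{h-1}(N',d(j,G))$.
\end{itemize}
The target is that of the child, and the reward function is the maximum of the list.

The hard distribution is $\mathcal D_H(N,d)$, where $|N|$ is the largest power of two not exceeding $n$, and $d$ is the least power of two that is at least $n^{1/4}$. Since $4R_h^3\le R_h^5$ and $\prod_{h\le H}R_h\le R_H^2$, every set in the recursion has size at least $n/(2R_H^{10(G+1)})\ge n^{3/4}/2$. All these sizes are powers of two. At every level, $s\ge d/R_h\ge n^{1/5}$.

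The demand oracle selects the first clause of largest surplus in the list, and returns the lexicographically first set that attains this clause's surplus. This is a valid demand set. We let the oracle report the surplus as well, which only helps the algorithm. The answer for a concatenation of two lists can then be computed from the answers for the two parts.

\begin{lemma}\label{lem:props}
The following hold.
\begin{enumerate}
\item[(a)] At every level $h\ge1$, the child's clauses have support in $N'$, density at most $d(j+1,0)\le\bar d$, and cap at most $\bar d^{\,2}$.
\item[(b)] Distinct possible targets differ by a factor of at least $R_0$, and the target determines $j$.
\item[(c)] In the hard distribution, $\tau^2/8\le\OPT\le\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $v_1=(dR_h)^2$ and $d(j,G)R_{h-1}=d(j+1,0)$. By induction on $h$, the clauses of $\mathcal D_h(N,d)$ have support in $N$, density at most $dR_h$, and cap at most $(dR_h)^2$, and the target lies in $[d,dR_h/R_0]$. Applied to the child, this gives (a). It also gives $\tau\in[d(j,G),\,d(j+1,0)/R_0]$, from which (b) follows by induction.

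Every clause has density at most $\tau$ or cap at most $\tau^2$. The last clause has density $\tau$ and cap $\tau^2$, and its support has size at least $n^{3/4}/2\ge\tau$. So (c) follows from Lemma~\ref{lem:clause}.
\end{proof}

\subsubsection{Limiting the Power of Demand Queries}

Fix a level $h\ge1$ and a price vector $p$. Call the pair $(i,z)$
\begin{align*}
\text{\emph{low}}&\quad\text{if }\ \pi_z\,|\{a\in N:p_a<d(i,z)\}|\le s/2,\\
\text{\emph{high}}&\quad\text{if }\ \pi_z\,|\{a\in N:p_a\le d(i,z)/2\}|\ge2dR_h^2 .
\end{align*}
Increasing $z$ by one doubles $d(i,z)$ and multiplies $\pi_z$ by $4R_h^3$. Since $s\ge d/R_h$, we obtain the key property:
\begin{equation}\label{eq:lowhigh}
\text{if $(i,z)$ is not low, then $(i,z')$ is high for every $z'>z$.}
\end{equation}
In particular, for each $i$ there is at most one $z$ for which $(i,z)$ is neither low nor high.

\begin{lemma}\label{lem:guess}
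Let $Q=2^{n^{0.1}}+n+1$ and $\gamma=(b+2)/B$. Consider any distribution $\mathcal D_h(N,d)$ that arises in the recursion. An algorithm that knows $h,N,d$ and makes at most $k$ demand queries and $Q$ value queries guesses $\tau$ with probability at most $2^k\gamma^h$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. We may assume that the algorithm is deterministic, and that on every sequence of answers it makes exactly $k$ demand queries and at most $Q$ value queries. Call its demand queries \emph{steps} $1,\dots,k$, and call its guess step $k+1$. Let $\omega=((z_i,T_i)_{i\le B},N')$.

\smallskip\noindent\emph{A simulated run.}
We define a run that depends on $(j,\omega)$ but not on the child's clauses. It keeps a counter $\ell\le j$, initially $0$. The \emph{disclosed list} consists of the public clauses and decoys $1,\dots,\ell$. Value queries are answered from this list.

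On a demand query, let $r$ be the least $i\in\{\ell+1,\dots,B\}$ such that $(i,z_i)$ is high, and let $r=B+1$ if there is none. There are three cases.
\begin{itemize}
\item If $j\ge r$, set $\ell=r$ and answer from the disclosed list.
\item If $j\le r-2$, keep $\ell$ and answer from the disclosed list.
\item If $j=r-1$, the run \emph{stops} without answering.
\end{itemize}
At the guess, the run stops if the guess is a possible target for this value of $j$. If it has not stopped by the end of step $\min\{b,k+1\}$, the run \emph{expires}.

Fix $\omega$. Each step has at most two outcomes that continue the run. So the values of $j$ that reach step $t$ fall into at most $2^{t-1}$ classes with identical histories. In each class at most one value stops at step $t$; for the guess this uses Lemma~\ref{lem:props}(b). Since $j$ is independent of $\omega$,
\begin{equation}\label{eq:stop}
\Pr[\text{the run stops at step }t]\le2^{t-1}/B .
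\end{equation}

\smallskip\noindent\emph{Irregular queries.}
Consider a query of the simulated run, and let $\ell$ be the counter just before it. The \emph{undisclosed triples} $(X,i,z)$ are $(T_i,i,z_i)$ for $\ell<i\le B$, together with $(N',j+1,0)$. Call the query \emph{irregular} if one of the following holds for some undisclosed triple:
\begin{enumerate}
\item it is a value query $S$, and $|S\cap X|>\max\{s,\ 2\pi_z|S\cap N|\}$;
\item it is a demand query, $z\ge1$, and $(i,z)$ is neither low nor high;
\item it is a demand query, $(i,z)$ is low, and more than $s$ agents of $X$ have price below $d(i,z)$;
\item it is a demand query, $(i,z)$ is high, and fewer than $dR_h^2$ agents of $X$ have price at most $d(i,z)/2$.
\end{enumerate}

Fix a candidate sequence of counter values after the first $t-1$ demand queries, where $t\le b$, and let $\ell$ be its last value ($\ell=0$ if $t=1$). There are at most $(B+1)^b$ such sequences in total. If the algorithm is answered according to this sequence, then its subsequent queries up to step $t$ are functions of $(z_i,T_i)_{i\le\ell}$. They are therefore independent of the undisclosed triples.

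For such a query and one triple, event~2 has probability at most $1/G$ by \eqref{eq:lowhigh}. Each other event has probability at most $e^{-s/6}$ by \eqref{eq:chernoff}. Let $E$ be the event that the simulated run contains an irregular query. As $s\ge n^{1/5}$ and $n$ is large, a union bound gives
\begin{equation}\label{eq:irr}
\Pr[E]\le(B+1)^b\Big(\frac BG+2(Q+1)(B+1)e^{-s/6}\Big)\le\frac1B .
\end{equation}

\smallskip\noindent\emph{Outside $E$, all simulated answers are correct.}
For a value query, we have $2\pi_z\le1/R_h\le d/\bar d$. By Lemma~\ref{lem:hide}(a) with $d'=\bar d$, no undisclosed clause exceeds the public ones.

For a demand query with $j\ge r$, decoy $r$ has at least $dR_h^2=v_1/d$ agents priced at most half its density. This is enough to reach its cap, so its surplus is at least $v_r/2$. That exceeds the caps of all later decoys and of all clauses of the child.

For a demand query with $j\le r-2$, no pair $(i,z_i)$ with $\ell<i\le j+1$ is high, so all these pairs are low. Since $(j+1,z_{j+1})$ is not high, \eqref{eq:lowhigh} shows that $(j+1,0)$ is low as well. By Lemmas~\ref{lem:hide}(b) and~\ref{lem:props}(a), neither decoys $\ell+1,\dots,j$ nor the child have larger surplus than the second public clause. Ties go to earlier clauses, so the answer is correct.

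\smallskip\noindent\emph{The inductive step.}
Condition on $(j,\omega)$. This determines the simulated run and the event $E$, and the child remains distributed as $\mathcal D_{h-1}(N',d(j,G))$. Knowing $(j,\omega)$, we can execute the algorithm by forwarding its queries to the child. Outside $E$, the queries answered in the simulated run need not be forwarded. By the induction hypothesis, the guess is correct with conditional probability at most
\begin{itemize}
\item $2^k\gamma^{h-1}$, if $E$ occurs;
\item $2^{k-t+1}\gamma^{h-1}$, if $E$ does not occur and the run stops at step $t$;
\item $2^{k-b}\gamma^{h-1}$, if $E$ does not occur and the run expires after $b$ demand queries.
\end{itemize}
In the remaining case the run expires at the guess, and the guess is wrong. By \eqref{eq:stop} and \eqref{eq:irr}, the overall probability is at most
\[
\gamma^{h-1}\Big(\frac{2^k}{B}+\sum_{t=1}^{b}\frac{2^{t-1}}{B}\,2^{k-t+1}+2^{k-b}\Big)=2^k\gamma^h.\qedhere
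\]
\end{proof}

\subsubsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Draw an instance from the hard distribution. If the output $S$ is a $\rho$-approximation, then $\tau^2/(8\rho)\le g(S)\le\tau^2$ by Lemma~\ref{lem:props}(c). As $R_0^2>8\rho$, Lemma~\ref{lem:props}(b) shows that $g(S)$ determines $\tau$. Computing $g(S)$ takes at most $n+1$ further value queries. By Lemma~\ref{lem:guess} and the choice of $b$, the algorithm thus succeeds with probability at most $2^k\gamma^H\le2^k(B^H)^{-(1-\eps)}$.

The recursion for $R_h$ gives $\log R_h\le B^h(\log R_0+2G+2)=O_\eps(B^h\log\rho)$. By the maximality of $H$, we get $B^H=\Omega_\eps(\log n/\log\rho)$. This proves the bound on average over the distribution, and hence for some instance.
\end{proof}

\appendix

\section{Submodular Rewards with Linearly Many Value Queries}\label{app:submod}

\begin{proposition}
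For submodular $f$ and $\eps\in(0,1]$, a deterministic algorithm computes a $(4+\eps)$-approximation with $O(n\log(2/\eps))$ value queries. Every algorithm that finds a set of positive utility with constant probability, whenever one exists, needs $\Omega(n)$ value queries.
\end{proposition}

\begin{proof}
For submodular $f$, deletions only increase the remaining marginals. So \Prune{} needs just one pass and $O(n)$ queries.

\smallskip\noindent\emph{A $30$-approximation.}
Rescale so that the best singleton has utility $1$, and take $T$ from Lemma~\ref{lem:bench} with $y=1$. Starting from $S=\emptyset$, scan the light agents once, and add $i$ whenever $f(i\mid S)\ge6w_i\sqrt{1+f(S)}$. Let $M$ be the final value of $1+f(S)$.

An addition raises $z=1+f(S)$ by some $\delta\le2\le2z$. Hence $6w_i\le\delta/\sqrt z\le3(\sqrt{z+\delta}-\sqrt z)$. Summing gives $w(S)\le(\sqrt M-1)/2\le\sqrt{f(S)}/2$, so $g(\Prune(S))\ge f(S)/2$. The better of this set and the best singleton has utility at least $M/3$. By submodularity, $f(T)\le f(S)+6\sqrt M\,w(T)$. So \eqref{eq:bench} gives $\OPT\le1+f(T)-w(T)^2\le10M$.

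\smallskip\noindent\emph{A test with $O(n)$ queries.}
Rescale the guess to $y=1$, and return a singleton of utility at least $1$ if there is one. Otherwise start from $D=\emptyset$, scan the light agents, and add $i$ whenever $f(i\mid D)\ge\sqrt8\,w_i$. Stop as soon as $w(D)>1/\sqrt2$. If this happens, or if the scan ends with $f(D)\ge2$, then $g(\Prune(D))\ge1$ by Lemma~\ref{lem:window}. Otherwise every set $T$ of light agents has $f(T)\le2+\sqrt8\,w(T)$, and $\OPT\le4$ by \eqref{eq:cert}. Bisection as in Theorem~\ref{thm:alg} gives the ratio $4\cdot7.5^{2^{-t}}$ after $t$ tests.

\smallskip\noindent\emph{The lower bound.}
Let $c_i=i$ and $f(S)=\max_{i\in S}v_i$. Here $v_i=i$, except that $v_j=j+1/2$ for a uniformly random $j$. Only $\{j\}$ has positive utility, and a value query on $S$ reveals only whether $\max S=j$. So $Q$ queries succeed with probability at most $(Q+1)/n$.
\end{proof}

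\section{Subadditive Rewards with One Demand Query}\label{app:subadd}

The algorithm of \cite{EFMS} splits the agents into $O(\sqrt n)$ blocks and makes one demand query per block, at prices proportional to the costs. We keep these ingredients, but make a single query first and split its answer afterwards.

\begin{proposition}
For subadditive $f$, a deterministic polynomial-time algorithm with one demand query achieves ratio $O(\sqrt n)$. No deterministic algorithm achieves this with polynomially many value queries alone.
\end{proposition}

\begin{proof}
The second claim is Theorem~\ref{thm:det} with $k=0$. For the first, assume $n\ge64$, and rescale so that the best singleton has utility $1$. Ask for a demand set $D$ among the light agents at prices $\sqrt n\,c_i$. Its surplus is non-negative, so $\sqrt n\,c(D)\le f(D)$. Comparing $D$ with the set $T$ of Lemma~\ref{lem:bench} gives $\OPT\le1+2\sqrt n+f(D)$. If $D=\emptyset$, the best singleton suffices.

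Otherwise split $D$ into $M=O(\sqrt n)$ parts, each with at most $\sqrt n/8$ agents. By subadditivity, the quantities $f(X)-\frac12\sqrt n\,c(X)$ sum to at least $f(D)/2$ over the parts $X$. So some part has
\[
f(X)\ge\tfrac12\sqrt n\,c(X)+\frac{f(D)}{2M}.
\]
For this part, $w(X)^2\le|X|\,c(X)\le f(X)/4$. Lemma~\ref{lem:prune} then gives $g(\Prune(X))\ge f(X)/2\ge f(D)/(4M)$. The best set among the singletons and the pruned parts has ratio at most $1+2\sqrt n+4M$.
\end{proof}

\end{document}
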